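# A short proof of Anderson's prescribed mean curvature theorem, without branch points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson's theorem states that every positive function on $S^2$ becomes, after adding a normalized affine function, the mean curvature of a branched immersion into $\mathbb R^3$ with any prescribed pointwise conformal class. We give a short proof that uses the implicit function theorem at the round sphere, a Möbius dilation, and Brouwer's fixed point theorem in $\mathbb R^3$. It covers the full range of regularity in the original statement, and it produces an embedding. The same argument works in $\mathbb S^3$ and $\mathbb H^3$.

## 1. Introduction

Let $x:S^2\to\mathbb R^3$ be the inclusion of the unit sphere, and let $g_0$ be the round metric. Integrals, function spaces and the Laplacian $\Delta$ refer to $g_0$ unless otherwise indicated. The mean curvature $H_F$ of an embedding $F$ is the sum of its principal curvatures for the outward normal, so that $H_x=2$. For $v\in\mathbb R^3$ put
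$$\ell_v=|v|+v\cdot x .$$
These are exactly the normalized affine functions of [2].

**Theorem 1.** *Let $1\le m\le\infty$ and $0<\alpha<1$. Let $\gamma$ be a $C^{m,\alpha}$ Riemannian metric on $S^2$, and let $H\in C^{m-1,\alpha}(S^2)$ be positive. Then there are $v\in\mathbb R^3$ and a $C^{m+1,\alpha}$ embedding $F:S^2\to\mathbb R^3$ such that $F^*g_{\rm Eucl}$ is pointwise conformal to $\gamma$ and*
$$H_F=H+\ell_v .$$

### Previous results

With "branched immersion" in place of "embedding", this is the main theorem of Anderson [2, Theorem 1.1]. His argument is the only earlier one that I know. It builds a Banach manifold of branched immersions, develops Fredholm theory at branch points, and uses an a priori area bound and a blow-up analysis with complete minimal surfaces. It then computes a Smale degree by means of Hopf's theorem.

Some correction to $H$ is necessary, because of a Kazdan–Warner type obstruction found by Ammann, Humbert and Ould Ahmedou [1]. Under additional hypotheses, $H$ itself can be prescribed by solving a nonlinear Dirac equation. Isobe [5] and Isobe–Xu [6] treat small perturbations of a constant under Morse-type conditions. Xu [9] obtains embeddings for a $C^1$-dense class of positive smooth functions. These results do not cover arbitrary $H$. For scalar curvature, solvability up to a first spherical harmonic goes back to Aubin [3].

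### What is new

The proof below needs no branched surfaces, no compactness theorem for solutions and no infinite-dimensional degree. It uses no result of [2]. It also gives a stronger conclusion: the solution is embedded, whereas in [2] branch points were expected to be unavoidable in general.

The idea is as follows. After a strong Möbius dilation at a point $n$, the function $H+\ell_v$ is, up to scale, close to $1$ in $L^p$. This holds *uniformly over the whole half-space* $v\cdot n\ge0$. The implicit function theorem then leaves three equations for $v$. If $n$ is a *minimum* point of $H$, these equations become a fixed point problem for a bounded map of that half-space into itself.

Several ingredients have classical antecedents. Reparametrizing to make a function nearly constant in $L^p$ is a device of Kazdan and Warner [8]. Reduction to finitely many equations along conformal dilations is familiar from Chang–Yang [4] and from [5]. Balancing conditions are standard in constructions of constant mean curvature surfaces, as in Kapouleas [7].

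### Standard facts used

Besides Sobolev embedding, the implicit function theorem and Brouwer's theorem, we use the following textbook facts.

* **Uniformization.** For a $C^{m,\alpha}$ metric $\gamma$ on $S^2$ there is a conformal $C^{m+1,\alpha}$ diffeomorphism $(S^2,g_0)\to(S^2,\gamma)$.
* **Linear elliptic theory.** On a closed manifold, an elliptic operator of order $d$ with smooth coefficients is Fredholm from $W^{j+d,p}$ to $W^{j,p}$ for $1<p<\infty$. Its range is the annihilator of the kernel of its formal adjoint. Also, $\Delta u\in C^{j,\alpha}$ implies $u\in C^{j+2,\alpha}$.
* **The round sphere.** It carries no nonzero holomorphic quadratic differential. The kernel of $\Delta+2$ consists of the functions $b\cdot x$ with $b\in\mathbb R^3$.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 contains complements.

## 2. Mean curvature close to a constant in $L^p$

Fix $p=2/(1-\alpha)>2$, so that $W^{2,p}\subset C^{1,\alpha}$. Every $G$ close to $x$ in $W^{2,p}(S^2,\mathbb R^3)$ is an embedding. Put
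$$\nu(G)=dG(e_1)\times dG(e_2),$$
where $e_1,e_2$ is any positively oriented $g_0$-orthonormal frame. This is the outward unit normal $N$ multiplied by the area density. The map $\nu:W^{2,p}\to C^0$ is continuous, and $\nu(x)=x$.

**Lemma 2.** *There are a ball $B$ about $0$ in $L^p(S^2)$ and a continuous map $B\to W^{2,p}(S^2,\mathbb R^3)$, $k\mapsto G_k$, with $G_0=x$ and the following properties. Each $G_k$ is a conformal embedding of $(S^2,g_0)$. If $k\in B\cap C^{m-1,\alpha}$ and*
$$\int k\,\nu(G_k)=0, \tag{1}$$
*then $H_{G_k}=2(1+k)$ and $G_k\in C^{m+1,\alpha}$.*

*Proof.* Let $^\circ$ denote the $g_0$-trace-free part of a symmetric 2-tensor. For $G$ near $x$ and $b\in\mathbb R^3$, set
$$\Phi(G,b)=\big((G^*g_{\rm Eucl})^\circ,\ H_G-2-b\cdot x\big).$$
The target is the product of the space of trace-free symmetric $W^{1,p}$ tensors with $L^p$. The map $\Phi$ is smooth, because $W^{1,p}\subset C^0$ is an algebra and $H_G$ is linear in the second derivatives of $G$, with coefficients smooth in $dG$. Also $\Phi(x,0)=0$.

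Write a variation of $x$ as $X+fx$, with $X$ tangent to $S^2$. The metric varies by $\mathcal L_Xg_0+2fg_0$, and the mean curvature varies by $-(\Delta+2)f$. So the derivative of $\Phi$ at $(x,0)$ is
$$(X,f,b)\longmapsto\big((\mathcal L_Xg_0)^\circ,\ -(\Delta+2)f-b\cdot x\big). \tag{2}$$
The first component is the Cauchy–Riemann operator on vector fields, which is elliptic. The kernel of its adjoint consists of the trace-free, divergence-free symmetric tensors. These are the real parts of holomorphic quadratic differentials, so they vanish, and the first component is onto. The second component is onto because the functions $b\cdot x$ span the cokernel of $\Delta+2$.

Thus (2) is onto with finite-dimensional kernel. The implicit function theorem gives $(G_k,b_k)$, depending continuously on small $k\in L^p$, such that $(G_0,b_0)=(x,0)$ and $\Phi(G_k,b_k)=(0,2k)$. In particular $G_k$ is conformal. Choose $B$ so small that the matrix $\int\nu(G_k)\,x^{\mathsf T}$, which equals $\frac{4\pi}3\mathrm{Id}$ at $k=0$, is invertible for all $k\in B$.

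Write $G=G_k$ and $\nu=\nu(G)$. The divergence theorem gives $\int\nu=0$. Since $G$ is conformal, we have the usual identity
$$\Delta G=-H_G\,\nu\quad\text{almost everywhere}, \tag{3}$$
so $\int H_G\,\nu=0$ as well. Therefore
$$0=\int(H_G-2)\,\nu=2\int k\,\nu+\Big(\int\nu\,x^{\mathsf T}\Big)b_k .$$
Hence (1) forces $b_k=0$, that is, $H_G=2(1+k)$.

Finally, $G\in C^{1,\alpha}$. If $G\in C^{j,\alpha}$ with $1\le j\le m$, then the right side of (3) is in $C^{j-1,\alpha}$, so $G\in C^{j+1,\alpha}$. Induction gives the stated regularity. ∎

## 3. Dilating at a minimum of $H$

Choose orthonormal coordinates on $\mathbb R^3$ so that $H$ attains its minimum at $n=(0,0,1)$. We use the stereographic coordinate $z\in\mathbb R^2$ centred at $n$, in which
$$x=\frac{(2z,\ 1-|z|^2)}{1+|z|^2},\qquad d\mathrm{vol}_{g_0}=\frac{4\,dz}{(1+|z|^2)^2}.$$
Note that $|z|$ is integrable on $S^2$, while $|z|^2$ is not.

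Let $\Psi:(S^2,g_0)\to(S^2,\gamma)$ be a conformal $C^{m+1,\alpha}$ diffeomorphism. After precomposing with a rotation, we may assume $\Psi(n)=n$. For $\varepsilon>0$, the map $\Psi_\varepsilon(z)=\Psi(\varepsilon z)$ is another such diffeomorphism. Regarding it as a map into $\mathbb R^3$, set
$$u_\varepsilon=\Psi_\varepsilon-n,\qquad h_\varepsilon=H\circ\Psi_\varepsilon-H(n).$$
Since $\Psi$ is a $C^1$ diffeomorphism and $H\in C^{0,\alpha}$, there are a constant $C$ and an invertible $2\times2$ matrix $A$ such that, for every $z\in\mathbb R^2$,
$$|u_\varepsilon|\le C\varepsilon|z|,\qquad \lim_{\varepsilon\to0}\frac{u_\varepsilon}{\varepsilon}=(Az,0),\qquad 0\le h_\varepsilon\le C\varepsilon^\alpha|z|^\alpha. \tag{4}$$
The third component of $u_\varepsilon$ equals $-\frac12|u_\varepsilon|^2$, because $|\Psi_\varepsilon|=1$. We normalize the three components by putting
$$\mu_\varepsilon=\tfrac12\int|u_\varepsilon|^2,\qquad D_\varepsilon=\operatorname{diag}(\varepsilon,\varepsilon,\mu_\varepsilon),\qquad f_\varepsilon=D_\varepsilon^{-1}u_\varepsilon .$$

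**Lemma 3.**

(a) *The maps $f_\varepsilon$ are bounded in $L^1$, and as $\varepsilon\to0$,*
$$\int x\,f_\varepsilon^{\mathsf T}\longrightarrow M:=\begin{pmatrix}2\pi A^{\mathsf T}&0\\0&1\end{pmatrix}.$$

(b) *There are arbitrarily small $\varepsilon>0$ for which*
$$-\int h_\varepsilon\,x_3\ \ge\ \frac\alpha4\int h_\varepsilon .$$

*Proof.* (a) By (4), the first two components of $f_\varepsilon$ are dominated by $C|z|$ and converge to $Az$ in $L^1$. For $i,j\in\{1,2\}$, symmetry gives
$$\int x_iz_j=\delta_{ij}\int\frac{1-x_3}2=2\pi\delta_{ij},\qquad \int x_3z_j=0 .$$
This yields the first two columns of $M$.

The third component of $f_\varepsilon$ is $-\rho_\varepsilon$, where $\rho_\varepsilon=|u_\varepsilon|^2/(2\mu_\varepsilon)$ is a probability density. Since $\int|Az|^2=\infty$, Fatou's lemma gives $\mu_\varepsilon/\varepsilon^2\to\infty$. Hence
$$\rho_\varepsilon\le C^2|z|^2\,\varepsilon^2/\mu_\varepsilon\longrightarrow0$$
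uniformly on bounded sets of $z$. So the mass of $\rho_\varepsilon$ concentrates at $z=\infty$, which is the point $-n$. Therefore $-\int x\rho_\varepsilon\to n$, the third column of $M$.

(b) Put $J(\varepsilon)=\int h_\varepsilon$. A change of variables gives
$$J(\varepsilon)=\int_{\mathbb R^2}h_1(z)\,\frac{4\varepsilon^2\,dz}{(\varepsilon^2+|z|^2)^2}.$$
Differentiating the kernel and changing variables back, we obtain
$$\varepsilon J'(\varepsilon)=2\int h_\varepsilon\,\frac{|z|^2-1}{|z|^2+1}=-2\int h_\varepsilon\,x_3 .$$
If (b) failed, then $\varepsilon J'<\frac\alpha2J$ on some interval $(0,\varepsilon_0)$. The function $\varepsilon^{-\alpha/2}J(\varepsilon)$ would then be strictly decreasing there. This is impossible, since by (4) it is nonnegative and tends to $0$ as $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

Let $P=\{v\in\mathbb R^3:v_3\ge0\}$. For $v\in P$ we can write
$$(H+\ell_v)\circ\Psi_\varepsilon=c_v(1+k_v),\qquad c_v=H(n)+|v|+v_3,\qquad k_v=\frac{h_\varepsilon+v\cdot u_\varepsilon}{c_v}. \tag{5}$$
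Here the dependence of $k_v$ on $\varepsilon$ is suppressed. Below, $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, *uniformly in $v\in P$*.

**Step 1: uniform smallness.** On $P$ we have $c_v\ge H(n)+|v|$, and $H(n)>0$. Hence
$$|k_v|\le \frac{h_\varepsilon}{H(n)}+|u_\varepsilon| .$$
The right side does not depend on $v$, is uniformly bounded, and tends to $0$ almost everywhere. So $\|k_v\|_{L^p}=o(1)$.

For small $\varepsilon$, Lemma 2 therefore defines $\nu_v:=\nu(G_{k_v})\in C^0$ for every $v\in P$. It depends continuously on $v$, and
$$\|\nu_v-x\|_{C^0}=o(1). \tag{6}$$
We seek $v\in P$ for which $k_v$ satisfies (1), that is,
$$\int(h_\varepsilon+v\cdot u_\varepsilon)\,\nu_v=0. \tag{7}$$

**Step 2: a fixed point.** By (6) and Lemma 3(a),
$$M_v:=\int\nu_v\,f_\varepsilon^{\mathsf T}=M+o(1).$$
So for small $\varepsilon$ the matrix $M_v$ is invertible, with $M_v^{-1}=M^{-1}+o(1)$. Since $v\cdot u_\varepsilon=f_\varepsilon^{\mathsf T}D_\varepsilon v$, equation (7) says that $v$ is a fixed point of the continuous map
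$$T:P\to\mathbb R^3,\qquad T(v)=-D_\varepsilon^{-1}M_v^{-1}\int h_\varepsilon\,\nu_v .$$
Because $h_\varepsilon\ge0$, its $L^1$ norm is $\int h_\varepsilon$. Thus (6) gives
$$D_\varepsilon T(v)=-M^{-1}\int h_\varepsilon\,x+o(1)\int h_\varepsilon . \tag{8}$$
The third row of $M^{-1}$ is $(0,0,1)$. Fix a sufficiently small $\varepsilon$ as in Lemma 3(b). Then, for all $v\in P$,
$$\mu_\varepsilon\,T(v)_3\ \ge\ \Big(\frac\alpha4-o(1)\Big)\int h_\varepsilon\ \ge\ 0 .$$
So $T(P)\subset P$. By (8), the set $T(P)$ is also bounded. Hence $T$ maps a large closed half-ball $P\cap\{|v|\le R\}$ into itself, and Brouwer's theorem gives a fixed point $v$.

**Step 3: conclusion.** For this $v$, the function $k_v\in C^{m-1,\alpha}$ satisfies (1). By Lemma 2, $G_{k_v}$ is a conformal $C^{m+1,\alpha}$ embedding of $(S^2,g_0)$ with mean curvature $2(1+k_v)$. Therefore
$$F=\frac2{c_v}\,G_{k_v}\circ\Psi_\varepsilon^{-1}$$
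is a conformal $C^{m+1,\alpha}$ embedding of $(S^2,\gamma)$. By (5), its mean curvature is
$$c_v(1+k_v)\circ\Psi_\varepsilon^{-1}=H+\ell_v .$$
This proves Theorem 1. ∎

## 5. Complements

### The solutions obtained

Since $\varepsilon$ can be taken arbitrarily small, the image of $F$ can be made, after scaling, as $C^1$-close to the unit sphere as we wish. The parametrizations concentrate at $n$ as $\varepsilon\to0$. The proof neither uses nor asserts the properness and degree statements through which Theorem 1.1 is reached in [2].

### Other space forms

Anderson [2, Theorem 4.1] also states his existence theorem for the targets $\mathbb S^3$ and $\mathbb H^3$. Our proof gives these cases too, again with embeddings.

**Theorem 4.** *Theorem 1 holds with target $\mathbb S^3$. If $H>2$, it also holds with target $\mathbb H^3$.*

*Proof.* We only need a version of Lemma 2 with a parameter. For $|t|<1$, consider the metric $\bar g_t=(1+t|y|^2)^{-2}|dy|^2$ on $\{y\in\mathbb R^3:1+t|y|^2>0\}$. The mean curvature of $G$ with respect to $\bar g_t$ is
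$$H^t_G=(1+t|G|^2)H_G-4t\,G\cdot N,\qquad\text{so}\qquad H^t_x=2(1-t). \tag{9}$$

Let $\kappa=\pm1$ be the curvature of the target. For $0<\kappa t<1$, the metric $4|t|\bar g_t$ is the stereographic or Poincaré model of the target. In this metric, $x$ has mean curvature $c=(1-t)/\sqrt{|t|}$. As $|t|$ runs from $0$ to $1$, the value $c$ decreases strictly from $\infty$ to $0$ if $\kappa=1$, and from $\infty$ to $2$ if $\kappa=-1$. So each $c\ge\min H$ determines $t=t(c)$ continuously, and all these values lie in one compact interval $I\subset(-1,1)$.

In the definition of $\Phi$, replace $H_G$ by $H^t_G/(1-t)$. The resulting map $\Phi_t$ vanishes at $(x,0)$. Under the variation $X+fx$, the quantities $|G|^2$ and $G\cdot N$ vary by $2f$ and $f$. By (9), the derivative of $\Phi_t$ is therefore (2) with $\Delta+2$ multiplied by $(1+t)/(1-t)$. It is onto, and its kernel does not depend on $t$.

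Apply the implicit function theorem on a fixed complement of this kernel. Since $I$ is compact, for a small ball $B$ we obtain solutions of $\Phi_t(G_{t,k},b_{t,k})=(0,2k)$ that are continuous on $I\times B$. Moreover $G_{t,k}\to x$ as $k\to0$, uniformly in $t\in I$.

Next replace $\nu(G)$ by
$$\nu^t(G)=\frac{(1+t)^2}{(1+t|G|^2)^3}\Big((1-t|G|^2)\,\nu(G)+2t\,\big(G\cdot\nu(G)\big)\,G\Big),$$
which satisfies $\nu^t(x)=x$. For $a\in\mathbb R^3$, the field
$$Y_a(y)=(1-t|y|^2)\,a+2t\,(a\cdot y)\,y$$
is a Killing field of $\bar g_t$, and $a\cdot\nu^t(G)$ is $(1+t)^2$ times its flux density through $G$. Killing fields preserve enclosed volume and area. The first variation formulas thus give
$$\int\nu^t(G)=0,\qquad\int H^t_G\,\nu^t(G)=0$$
for smooth $G$ near $x$, and by approximation for $G\in W^{2,p}$ near $x$.

As in Lemma 2, after shrinking $B$, the condition $\int k\,\nu^t(G_{t,k})=0$ forces $b_{t,k}=0$. For $t=t(c)$, this says that $G_{t,k}$ has mean curvature $c(1+k)$ in the space form. Solving (9) for $H_G$ expresses it as a smooth function of $k$, $G$ and $dG$. So (3) gives the same regularity as before.

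Finally, set $\nu_v=\nu^t(G_{t,k_v})$ with $t=t(c_v)$. This is continuous in $v$ and satisfies (6), which is all that Step 2 of Section 4 requires. At the resulting fixed point, $G_{t,k_v}\circ\Psi_\varepsilon^{-1}$ is the required embedding into the model $4|t|\bar g_t$. ∎
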